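\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\hcm}{\widehat{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\tors}{\mathrm{torsion}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\sign}{sign}

\title{A shorter proof of Fr\o yshov's inequality\\ for the $h$-invariant}
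\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We simplify the proof of Fr\o yshov's inequality between the instanton
invariant $h(Y)$, the genera of disjoint surfaces of self-intersection~$1$ in a
$4$-manifold bounded by $Y$, and the lattice orthogonal to these surfaces. The
new step is to stretch the metric around enlarged neighbourhoods of the
surfaces, chosen so that an ordinary relative Donaldson invariant vanishes.
\end{abstract}

\section{Introduction}

In \cite{Fr1} Fr\o yshov used instanton Floer theory to attach an integer
$h(Y)$ to every oriented integral homology $3$-sphere $Y$. Our aim is a simpler
proof of the following result, which he obtained in \cite{Fr2}.

\begin{thm}\label{one}
Suppose the homology sphere $Y$ bounds a $4$-manifold $X$ with $b_2^+(X)=1$,
and $X$ contains a closed surface $\Si$ of genus $g$ with $\Si\cdot\Si=1$. Let
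$\cl$ be the orthogonal complement of $[\Si]$ in $H_2(X;\Z)/\tors$, a negative
definite unimodular lattice. Then
\[h(Y)+\lceil g/2\rceil\ge e(\cl).\]
The lattice invariant $e(\cl)$ is a non-negative integer. It vanishes if and
only if $\cl$ is diagonal, and it equals $k$ if $\cl$ is the sum of $-kE_8$ and
a diagonal lattice.
\end{thm}

Here $4$-manifolds and surfaces are smooth, compact, connected and oriented. In
Section~\ref{general} we define $e(\cl)$ and state the inequality for arbitrary
$b_2^+$, which is what we actually prove. There is no hypothesis on
$H_1(X;\Z)$. The general inequality appears in \cite{Fr2} when all the surfaces
but one are tori, and Scaduto \cite{Sc} removed that restriction.

We keep Fr\o yshov's strategy of counting reducible instantons over a cube of
metrics on a blow-up of $X$, and like him we rely on a relation found by
Mu\~noz \cite{Mu} in the Floer cohomology of $S^1\times\Si$. Much of the work
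in \cite{Fr2} goes into making this relation apply on the faces of the cube.
The relation has an error term involving $\mu$-classes of loops, which have to
be studied on parametrized moduli spaces. It is needed on chain level for all
surfaces but one, and this calls for the Floer complex of $T^3$ or, in
\cite{Sc}, a perfect Morse function on a moduli space of flat connections. In
addition the base-points are made to move with the metric.

None of these steps occurs below. We first enlarge the neighbourhood of each
surface until the relevant loops bound inside it (Section~\ref{enlarge}).
Mu\~noz' relation then says that an ordinary Donaldson invariant of the enlarged
piece is zero, as Lim \cite{Lim} observed for $0$-traces of knots. This
statement in cohomology is enough, because a tensor product of cocycles is a
cocycle (Section~\ref{ends}). All the surfaces are treated alike and the
base-points stay fixed. We also locate the reducibles by two direct estimates,
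in place of the limits of harmonic forms used in \cite{Fr2}.

No result of \cite{Fr2} or \cite{Sc} is assumed. Besides Mu\~noz' relation we
use two basic properties of $h$ and the standard theory of instanton moduli
spaces and relative Donaldson invariants. These are recalled where they are
needed.

\tableofcontents

\section{The general statement}\label{general}

\begin{defn}[\cite{Fr1,Fr2}]
Let $\cl$ be a negative definite unimodular lattice. Call $w\in\cl$
\emph{extremal} if it minimizes $|z^2|$ among $z\in w+2\cl$, and in that case
let $\Min(w)$ be the set of all minimizers. For $a\in\cl$ and an integer
$m\ge0$ with $m\equiv w^2\pmod 2$ put
\[\eta(\cl,w,a,m)=\sum_{z\in\Min(w)}(-1)^{((z+w)/2)^2}(a\cdot z)^m,\]
with $0^0=1$. Let $e(\cl)$ be the largest value of
$\lceil(|w^2|-m)/4\rceil$ over all such $w,a,m$ with $\eta(\cl,w,a,m)\ne0$.
\end{defn}

The largest value exists because there are only finitely many extremal vectors,
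and the choice $w=0$, $m=0$ shows that $e(\cl)\ge0$.

\begin{thm}\label{two}
Suppose the homology sphere $Y$ bounds a $4$-manifold $X$ with
$b=b_2^+(X)\ge1$. Let $\Si_1,\dots,\Si_b\subset X$ be disjoint closed surfaces
of self-intersection $1$ and genera $g_1,\dots,g_b$, and let $\cl$ be the
orthogonal complement of their classes in $H_2(X;\Z)/\tors$. If $w\in\cl$ is
extremal and $\eta(\cl,w,a,m)\ne0$ then
\[h(Y)+\sum_{i=1}^b\lceil g_i/2\rceil\ge(|w^2|-m)/4.\]
\end{thm}

One may allow any $a\in H_2(X;\Z)$, as in \cite{Fr2}, since only the projection
of $a$ to $\cl$ affects $\eta$. From \cite{Fr1} we need the following two facts.
Floer complexes will have rational coefficients.
\begin{itemize}
\item[(H1)] $h$ is additive under connected sum and changes sign with the
orientation. It equals $1$ on the boundary $\Si(2,3,5)$ of the negative definite
$E_8$ plumbing.
\item[(H2)] Let $\delta'\in\CF^1(Y)$ be the cocycle that counts index one
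trajectories from the trivial connection to irreducible flat connections. If
$h(Y)=0$ then $\delta'$ is a coboundary.
\end{itemize}
The two short arguments in the rest of this section are Fr\o yshov's.

\begin{proof}[Proof of Theorem~\ref{one} from Theorem~\ref{two}]
Only the last sentence of the theorem needs proof. A vector $u\in-E_8$ with
$u^2=-4$ is extremal, since every vector of $u+2(-E_8)$ is non-zero with square
divisible by $4$. As the lattice is even, all signs in the sum over $\Min(u)$
are positive. Taking one such vector in each summand gives $e(\cl)\ge k$ when
$\cl$ is $-kE_8$ plus a diagonal lattice. For the opposite inequality, apply
Theorem~\ref{two} to a boundary sum of $k$ copies of the $E_8$ plumbing (a ball
if $k=0$), summed with $\CP^2$ and with copies of $\cpb$, taking for $\Si_1$ a
line in $\CP^2$.

If $\cl$ is not diagonal, it is the sum of a diagonal lattice and a lattice
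$\cl'\ne0$ with no vector of square $-1$. Let $w$ be a shortest non-zero vector
of $\cl'$. For $z\in w+2\cl'$ other than $\pm w$, the parallelogram law applied
to $(z\pm w)/2$ gives $|z^2|\ge3|w^2|$. So $w$ is extremal in $\cl$ and
$\Min(w)=\{\pm w\}$. If $m\in\{0,1\}$ has the parity of $w^2$ then
$\eta(\cl,w,w,m)=2|w^2|^m$, whence $e(\cl)>0$.
\end{proof}

\begin{prop}\label{reduce}
It suffices to prove Theorem~\ref{two} when $b_1(X)=0$ and $h(Y)=0$.
\end{prop}

\begin{proof}
Surgery on loops that avoid the $\Si_i$ and form a basis of $H_1(X;\Z)/\tors$
achieves $b_1=0$ without changing the intersection form.

If $h(Y)=-k<0$, take the boundary sum of $X$ with $k$ copies of the $E_8$
plumbing, and add to $w$ a vector of square $-4$ from each copy. This multiplies
$\eta$ by a positive number and raises both sides of the inequality by $k$.

If $h(Y)=k>0$, take the boundary sum with $k$ copies of the trace of $+1$
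surgery on the right-handed trefoil. Each copy has boundary
$\overline{\Si(2,3,5)}$, and its second homology is generated by a torus of
self-intersection~$1$. When these tori are added to the $\Si_i$, neither side of
the inequality changes. In both cases the new boundary has $h=0$, by (H1).
\end{proof}

\section{Plan of the proof}\label{plan}

Assume from now on that $b_1(X)=0=h(Y)$ and that the inequality in
Theorem~\ref{two} fails. Put
\[q_i=\lceil g_i/2\rceil,\qquad q=\sum_iq_i,\qquad n=(|w^2|-m)/2-1.\]
The failure of the inequality means that $2q\le n$. We can therefore define
monic polynomials
\[P_1=x^{n-2q}(x^2-4)^{q_1},\qquad P_i=(x^2-4)^{q_i}\quad(i\ge2),\]
whose degrees add up to $n$. The variable $x$ stands for the homology class of a
point.

Suppose for a moment that $b=1$. In a blow-up $W$ of $X$ we find two overlapping
submanifolds $Z^+$ and $Z^-$ whose relative Donaldson invariants vanish on
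$P_1$. We join a metric stretched along $\partial Z^-$ to one stretched along
$\partial Z^+$, and cut down the instantons over this path by $a^mP_1$. The
result is a weighted $1$-manifold. Its boundary comes from reducibles, and the
boundary points add up to a non-zero multiple of $\eta$. Its ends are counted by
three Floer cocycles, one for each of $Y$, $\partial Z^+$ and $\partial Z^-$.
All three are coboundaries, so the ends can be cancelled against those of other
moduli spaces which contain no reducibles. This is a contradiction.

For general $b$ the path becomes a cube, and the cancellation is organized by a
tensor product of $b+1$ cochain complexes.

\section{Enlarged neighbourhoods}\label{enlarge}

\subsection{Construction}

Given submanifolds $V_i$ and $Z_i^\pm$ of $W$ as in the next proposition, and
given $\eps\in\{-,0,+\}^b$, we write
\[W_*=W\setminus\bigcup_i\intr V_i,\qquad
W_\eps=W\setminus\bigcup_{\eps_i\ne0}\intr Z_i^{\eps_i}.\]

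\begin{prop}\label{top}
Some iterated blow-up $W$ of $X$ contains in its interior disjoint $4$-manifolds
$V_1,\dots,V_b$, and $4$-manifolds $B_i\subset Z_i^\pm\subset\intr V_i$ with
$\partial Z_i^\pm$ connected, such that:
\begin{itemize}
\item[(i)] $H_2(V_i;\Z)$ has an orthogonal basis $\sigma_i,s_i$ with
$\sigma_i^2=1$ and $s_i^2=-1$. The lattice $H=H_2(W;\Z)/\tors$ is the orthogonal
sum of these groups, of $\cl$, and of a negative diagonal lattice $\cl_0$. Some
closed surface $R\subset W_*$ has its class in $a+\cl_0$.
\item[(ii)] The class $\sigma_i\pm s_i$ is represented by a surface of genus
$g_i$ in $\partial Z_i^\pm$. The first homology of this surface has a symplectic
basis whose first $g_i$ members vanish in $H_1(Z_i^\pm;\Q)$.
\item[(iii)] The inclusions $B_i\subset Z_i^\pm$ and $W_*\subset W_\eps$ are
surjective on $\pi_1$. So is $B_i\subset W_\eps$ when $\eps_i=0$.
\end{itemize}
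\end{prop}

\begin{proof}
Split $\Si_i$ into a disk $D_i$ and the remainder $\Si_i^\circ$, and choose
disjoint tubular neighbourhoods
$N_i=(\Si_i^\circ\times D^2)\cup(D_i\times D^2)$. Let $X_0$ be the closure of
their complement. Because $\Si_i\cdot\Si_j=\delta_{ij}$, the map
$H_2(X)\to H_2(X,X_0)=\Z^b$ is onto. Hence $H_1(X_0)\cong H_1(X)$ is finite.
The class $a$ lies in the kernel of the same map, so it is represented by a
closed surface $R\subset X_0$.

Choose disjoint circles $\gamma_{ij}\subset\Si_i^\circ$, $1\le j\le g_i$, forming
half of a symplectic basis. Some positive number of parallel copies of
$\gamma_{ij}\times\{1\}$ in $\Si_i^\circ\times\{1\}$ bounds a surface
$F_{ij}\subset X_0$. Put $R$ and all the $F_{ij}$ in general position, blow up
their intersection points, and pass to proper transforms. The surfaces are now
disjoint. Let $\cl_0$ be spanned by the exceptional classes.

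Let $X_1$ be what remains of the blown-up $X_0$ after removing thin tubular
neighbourhoods of the $F_{ij}$. For each $i$ choose finitely many arcs in $X_1$
that represent generators of $\pi_1(X_1)$, with endpoints in a small ball in
$\Si_i^\circ\times(S^1\setminus\{\pm1\})$. By general position all these arcs are
disjoint from each other and from $R$. Let $B_i$ be the union of
$\Si_i^\circ\times D^2$, the neighbourhoods of the $F_{ij}$, and $1$-handles
along the arcs chosen for $i$.

Finally, blow up one interior point of each $D_i\times D^2$, away from $D_i$,
with exceptional sphere $S_i$. This produces $W$. Let $V_i$ be a slight
thickening of the union of $B_i$ and the blown-up $D_i\times D^2$. Tubing $D_i$
to $S_i$ with either orientation gives disks $D_i^\pm$. Let $Z_i^\pm$ be $B_i$
together with a $2$-handle whose core is $D_i^\pm$. It is built from handles of
index at most $2$, so its boundary is connected.

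The classes $[\partial F_{ij}]$ are linearly independent in $H_1(N_i)$, so
attaching the $F_{ij}$ creates no second homology. Thus (i) holds with
$\sigma_i=[\Si_i]$ and $s_i=[S_i]$.

The surface $\Si_i^\circ\cup D_i^\pm$ represents $\sigma_i\pm s_i$, which has
square zero. The push-off $\Si_i^\circ\times\{-1\}$ therefore extends over
$D_i^\pm$ to a closed surface in $\partial Z_i^\pm$. A multiple of $\gamma_{ij}$
bounds in $B_i$, and (ii) follows.

The manifold $V_i$ is built from handles of index at most $2$. It is also
obtained from $Z_i^\pm$ by attaching one $2$-handle, along a meridian of
$D_i^\pm$. Turning the handles over, we see that $W_\eps$ is obtained from $W_*$
by attaching handles of index at least $2$. Moreover $W_*$ is $X_1$ with some
arcs deleted, so for each $i$ the group $\pi_1(W_*)=\pi_1(X_1)$ is generated by
loops parallel to the $1$-handles of $B_i$. Together with the definition of
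$Z_i^\pm$ this gives (iii).
\end{proof}

We identify $H$ with $H^2(W;\Z)/\tors$, and fix a $U(2)$ bundle $E\to W$ whose
first Chern class modulo torsion is
\[c=w+s_1+\dots+s_b.\]
Since $c\cdot(\sigma_i\pm s_i)$ is odd, $E$ has no reducible projectively flat
connection over $\partial Z_i^\pm$.

\subsection{A vanishing lemma}

Let $Z$ be a $4$-manifold with connected boundary, carrying a $U(2)$ bundle that
has odd degree on some surface in $\partial Z$. Its relative Donaldson invariant
is a linear map
\[\Phi_Z:\bA(Z)=\mathrm{Sym}\bigl(H_0(Z;\Q)\oplus H_2(Z;\Q)\bigr)\otimes
\Lambda H_1(Z;\Q)\longrightarrow\HF^*(\partial Z).\]
If $Z'\subset\intr Z$ is another such manifold, then on $\bA(Z')$ the map
$\Phi_Z$ is $\Phi_{Z'}$ followed by the map induced by the cobordism
$Z\setminus\intr Z'$. See \cite{D2} and \cite[Section~2.3]{Fr1}.

Take $Z'=D^2\times\Si$, where $\Si$ has genus $g\ge1$ and symplectic basis
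$\gamma_1,\dots,\gamma_{2g}$, and put
$\gamma=\sum_{j\le g}\gamma_j\gamma_{j+g}\in\bA(Z')$. An automorphism of the
adjoint bundle that is non-trivial around the circle factor induces an involution
$\tau$ of degree $4$ on the $\Z/8$ graded group $\HF^*(S^1\times\Si)$. Mu\~noz
\cite[Section~3 and proof of Proposition~20]{Mu} shows that the kernel of
$\bA(Z')\to\HF^*(S^1\times\Si)/\tau$ is an ideal $J$, and that
\begin{equation}\label{munoz}
\prod_{j=1}^g\bigl(x-(-1)^j2\bigr)\in J+\gamma\,\bA(Z').
\end{equation}
(He works over $\mathbb C$, which makes no difference to this statement.)

\begin{lemma}\label{vanish}
$\Phi_{Z_i^\pm}(P_i)=0$.
\end{lemma}

\begin{proof}
Write $Z=Z_i^\pm$, and let $\Si$ be the surface in Proposition~\ref{top}(ii). If
$\Si$ is a sphere then $\partial Z$ carries no projectively flat connection and
there is nothing to prove. Otherwise push $\Si$ into the interior, where it has
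a neighbourhood $Z'=D^2\times\Si$. The product in \eqref{munoz} divides $P_i$.
Also $\Phi_{Z'}(P_i)$ is homogeneous modulo $8$, and each homogeneous summand of
the Floer group injects into the quotient by $\tau$. Hence
\[\Phi_{Z'}(P_i)=\Phi_{Z'}(\gamma y)+\tau\Phi_{Z'}(\gamma y')\]
for some $y,y'\in\bA(Z')$. Apply the cobordism map. The first term becomes
$\Phi_Z(\gamma y)$. The second becomes, up to sign, the value on $\gamma y'$ of
the invariant of $Z$ for the bundle reglued along $\partial Z'$. Both are zero,
because $\gamma=0$ in $\bA(Z)$ by Proposition~\ref{top}(ii).
\end{proof}

\section{Metrics and harmonic forms}\label{metrics}

From now on all boundary components of $W$, $W_\eps$ and $Z_i^\pm$ are replaced
by tubular ends. Choose a smooth family of metrics on $W$, indexed by
$t\in\R^b$, as follows.
\begin{itemize}
\item On $W_*$ the metric is independent of $t$, and it has a product collar
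$[0,T]\times\partial V_i$ for each $i$. The metric on $\partial V_i$ does not
depend on $T$.
\item On $V_i$ it depends only on $t_i$. For $\pm t_i\ge1$ it is obtained from a
fixed metric by inserting a cylinder $[0,|t_i|]\times\partial Z_i^\pm$.
\end{itemize}
For each $t$, every class in $H\otimes\R$ has a unique $L^2$ harmonic
representative \cite[Proposition~4.9]{APS}. Put
\[\cR=\Bigl\{z-\sum_i\rho_is_i\;:\;z\in\Min(w),\ \rho_i=\pm1\Bigr\}.\]
The classes in $\cR$ have square $-(|w^2|+b)$.

\begin{lemma}\label{classes}
If $T$ is large, the following holds for all $t$. If $v\in c+2H$ has an
anti-self-dual harmonic representative and $-v^2\le|w^2|+b$, then $v\in\cR$.
\end{lemma}

\begin{proof}
Let $\omega$ be the representative, so $\|\omega\|^2=-v^2\le|w^2|+b$. Write
$v=z+\sum v_i$ with $z\in\cl\oplus\cl_0$ and $v_i\in H_2(V_i)$. The $i$th collar
has a slice $M$ with $\int_M|\omega|^2\le(|w^2|+b)/T$. Let $V\supset V_i$ be the
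compact region bounded by $M$. On $V$ we have $\omega=\omega_0+d\beta$, where
$\omega_0$ represents $v_i$ and has compact support in $\intr V$. Stokes' theorem
and anti-self-duality give
\[v_i^2=\int_V\omega\wedge\omega-\int_M\beta\wedge d\beta
\le\Bigl|\int_M\beta\wedge d\beta\Bigr|\le C\int_M|\omega|^2.\]
For the last step, note that $\int_M\beta\wedge d\beta$ depends only on
$d\beta|_M=\omega|_M$, so we may compute it with the coexact primitive. The
constant $C$ depends only on the metric on $\partial V_i$. Thus $v_i^2<1$ once
$T$ is large.

Now $v_i=k\sigma_i+l s_i$ with $k$ even and $l$ odd. So $v_i^2=k^2-l^2\le-1$,
with equality only for $v_i=\pm s_i$. Since $w$ is extremal, $z^2\le w^2$, with
equality only for $z\in\Min(w)$. The bound on $-v^2$ forces equality throughout.
\end{proof}

Fix such a $T$. The self-dual harmonic forms for the parameter $t$ make up a
positive definite $b$-dimensional subspace of $H\otimes\R$. The orthogonal
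complement $H^-$ of $\sigma_1,\dots,\sigma_b$ is negative definite, so this
subspace has a unique basis $\omega_i(t)\in\sigma_i+H^-$. A class $v$ has an
anti-self-dual representative exactly at the zeros of
\[f_v:\R^b\to\R^b,\qquad f_v(t)=\bigl(v\cdot\omega_i(t)\bigr)_{1\le i\le b}.\]

\begin{lemma}\label{degree}
For $v=z-\sum\rho_is_i\in\cR$ the zero set of $f_v$ is compact, and on a large
cube $f_v$ has degree $\rho_1\cdots\rho_b$ about $0$.
\end{lemma}

\begin{proof}
Let $\pm t_i\ge1$, and write $\omega=\omega_i(t)$ and $y=\sigma_i\pm s_i$. We
have $\|\omega\|^2=\omega^2\le1$, so $\int|\omega|^2\le1/|t_i|$ on some slice of
$[0,|t_i|]\times\partial Z_i^\pm$. The class $y$ is carried by this slice, where
it is dual to a fixed closed $1$-form. Hence $|\omega\cdot y|\le C|t_i|^{-1/2}$
with $C$ independent of $t$. Since $y^2=0$,
\[-(\omega-y)^2=2\,\omega\cdot y-\omega^2\le2C|t_i|^{-1/2}.\]
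But $\omega-y$ lies in the negative definite space $H^-$. Therefore
$\omega_i(t)\to\sigma_i\pm s_i$ as $t_i\to\pm\infty$, uniformly in the other
coordinates, and the $i$th component of $f_v$ tends to $\pm\rho_i$. On the
boundary of every large cube, the linear homotopy from $f_v$ to
$t\mapsto(\rho_it_i)_i$ thus has no zero.
\end{proof}

\section{Moduli spaces and complexes}\label{moduli}

By an instanton we mean a projectively anti-self-dual connection in $E$ of finite
energy and fixed determinant, modulo gauge transformations of determinant one.
All relative second Chern classes are allowed. We say ``flat'' for
``projectively flat''.

Consider tuples $\xi=(\xi_0,\dots,\xi_b)$ of the following kind. The entry
$\xi_0$ is a flat connection over $Y$, and the trivial one is denoted $\iota_0$.
For $i\ge1$ the entry $\xi_i$ is either a formal symbol $\iota_i$, in which case
we put $\eps_i=0$, or a flat connection over $\partial Z_i^\pm$, in which case we
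put $\eps_i=\pm$. The manifold $W_\eps$ inherits a family of metrics indexed by
the $t_i$ with $\eps_i=0$. Let $\cm(\xi)$ be the parametrized moduli space of
instantons over $W_\eps$ with the limits prescribed by $\xi$. For
$\iota=(\iota_0,\dots,\iota_b)$ it consists of the instantons over $W$ with
trivial limit, for all $t\in\R^b$.

\subsection{Reducibles}\label{reducibles}

A manifold with an end $\partial Z_i^\pm$ carries no reducible instanton, so
reducibles occur only in $\cm(\iota)$. If one of them splits $E$ as
$L_1\oplus L_2$, then $v=c_1(L_1)-c_1(L_2)$ is a non-zero class in $c+2H$ with
$f_v(t)=0$. The part of $\cm(\iota)$ containing it has formal dimension
$-2v^2-3(1+b)+b$. By Lemma~\ref{classes} this number is at least
\[\Delta=2|w^2|-3=4n+2m+1,\]
with equality only when $v\in\cR$. We shall use only moduli spaces of dimension
at most $\Delta$. By Lemma~\ref{degree} the reducibles in these form a compact
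set. Fix a small open neighbourhood $\cO$ of this set in the parametrized
configuration space.

\subsection{Cutting down}

In the interior of each $B_i$ choose $\deg P_i$ disjoint thickened graphs, each
carrying $\pi_1(B_i)$. In $W_*$ take $m$ generic push-offs of $R$, join each to a
graph carrying $\pi_1(W_*)$, and thicken them so that no three meet. By
Proposition~\ref{top}(iii) and unique continuation, an irreducible instanton over
$W_\eps$ or $Z_i^\pm$ remains irreducible on each of these regions that lies in
its domain. As in \cite[Section~2(ii)]{KM1}, restriction to a region in $B_i$
then defines a generic geometric representative of $\mu(x)$, of codimension $4$.
Restriction to a region in $W_*$ defines one of $\mu(R)$, of codimension $2$. To
\emph{cut down by $P_i$} is to replace each monomial $x^k$ in $P_i$ by the
intersection with the first $k$ representatives belonging to $B_i$, and to form
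the resulting linear combination. Since $B_i\subset Z_i^+\cap Z_i^-$, the same
representatives serve for both signs and for all $t$.

We perturb in the usual way; see \cite[Chapter~5]{D2} and, for families of broken
metrics, \cite[Section~3]{KM2}. First the Chern--Simons functionals are
perturbed, and from then on ``flat connection'' means critical point. Next,
holonomy perturbations are chosen on the $Z_i^\pm$. Finally they are chosen on
the $W_\eps$, by induction on the number of parameters, so that for large
$\pm t_i$ they agree with the choices already made on the two sides of
$\partial Z_i^\pm$. Generically, all irreducible solutions are regular and
transverse to the representatives. Energies are bounded in the moduli spaces we
use. So by compactness, if the perturbations are small, all reducibles in these
spaces still lie in $\cO$, and the solutions outside $\cO$ still have irreducible
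restrictions.

Let $\hcm(\xi)$ be the result of cutting down $\cm(\xi)\setminus\cO$ by the $m$
representatives of $\mu(R)$ and by $P_i$ for every $i$ with $\eps_i=0$. Write
$\hcm_0(\xi)$ and $\hcm_1(\xi)$ for its parts of dimension $0$ and $1$.

\subsection{The complexes}\label{complexes}

Let $\phi_i^\pm\in\CF^*(\partial Z_i^\pm)$ count the isolated instantons over
$Z_i^\pm$ that remain after cutting down by $P_i$. This cocycle represents
$\Phi_{Z_i^\pm}(P_i)$. Extend the Floer differentials to
\begin{align*}
C_0&=\Q\iota_0\oplus\CF^*(\overline Y),& d\iota_0&=\delta',\\
C_i&=\Q\iota_i\oplus\CF^*(\partial Z_i^+)\oplus\CF^*(\partial Z_i^-),&
d\iota_i&=\phi_i^+-\phi_i^-.
\end{align*}
We regard the tuples $\xi$ as a basis of $C=C_0\otimes\dots\otimes C_b$.

Signs are fixed by determinant lines, graded by index modulo $2$, as in
\cite[Section~5.4]{D2}. Put $\lambda(\iota_i)=\R$, in even degree. For
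irreducible $\xi_0$, let $\lambda(\xi_0)$ be the determinant line of a connection
over $\R\times Y$ joining $\xi_0$ to the trivial connection. For $\xi_i$ over
$\partial Z_i^\pm$, let $\lambda(\xi_i)$ be the $t_i$-axis, in odd degree,
tensored with the determinant line of a connection over $Z_i^\pm$ with limit
$\xi_i$. If $\Lambda(\xi)$ is the determinant line of $\cm(\xi)$, parameters
included, then linear gluing gives an isomorphism
\begin{equation}\label{orient}
\Lambda(\xi)\otimes\lambda(\xi_0)\otimes\dots\otimes\lambda(\xi_b)
\cong\Lambda(\iota).
\end{equation}
Orient $\Lambda(\iota)$ and all the $\lambda(\xi_i)$, compatibly with addition of
instantons \cite{D1}. This fixes the signs in each $C_i$, and through
\eqref{orient} it orients every $\cm(\xi)$. Let $|\xi_i|\in\Z/2$ be the degree of
$\lambda(\xi_i)$, and give $C$ the tensor product differential
\[d\xi=\sum_{i=0}^b(-1)^{|\xi_0|+\dots+|\xi_{i-1}|}\,
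\xi_0\otimes\dots\otimes d\xi_i\otimes\dots\otimes\xi_b.\]

\section{Boundary points}\label{boundary}

Only $\hcm_1(\iota)$ has boundary. The count below is the one made in
\cite{Fr2}, and goes back to Donaldson \cite{D1}. Let $\ct$ be the torsion
subgroup of $H^2(W;\Z)$.

\begin{prop}\label{count}
$\#\partial\hcm_1(\iota)=\pm2^{b-1-2n-m}\,|\ct|\,\eta(\cl,w,a,m)$.
\end{prop}

\begin{proof}
The $\Delta$-dimensional moduli space enters only through the product of the
leading terms of the $P_i$. So we must evaluate $\mu(R)^m\mu(x)^n$ on the
boundary of $\cm(\iota)\setminus\cO$. By cobordism invariance we are free to
perturb the equation inside $\cO$ and then shrink $\cO$.

At a reducible the linearized equation splits into a complex linear part, with
coefficients in $L_1\otimes L_2^{-1}$, and a real part, which includes the
variation of $t$. Pairing the equation for reducible connections with the forms
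$\omega_i(t)$ gives a fixed multiple of $f_v(t)$. As $b_1(W)=0$, the real part
therefore reduces to the derivative $df_v(t)$, apart from the cokernel due to the
stabilizer. A small perturbation replaces each $f_v$ by a nearby map with
non-degenerate zeros and makes the complex parts surjective. Each reducible then
has link $\CP^{2n+m}$.

Two standard formulae now apply; see also \cite[Section~4]{Fr1}. First, with the
complex orientation of the link, $\mu(R)^m\mu(x)^n$ evaluates to
$\pm2^{-2n-m}(v\cdot[R])^m$ \cite[Section~5.1]{DK}. Second, the complex
orientation of the determinant line at the reducible differs from a fixed global
orientation by $\pm(-1)^{((v+c)/2)^2}$ \cite[Proposition~3.25]{D1}. The real part
contributes the further factor $\sign\det df_v(t)$ to the orientation of the
link. The signs left unspecified are the same for all reducibles, since the
kernels and cokernels involved have the same dimensions.

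Let $v=z-\sum\rho_is_i\in\cR$. By Lemma~\ref{degree}, the sum of
$\sign\det df_v$ over the zeros of $f_v$ is $\rho_1\cdots\rho_b$. Moreover
$v\cdot[R]=z\cdot a$, and
\[\frac{v+c}2=\frac{z+w}2+\sum_{\rho_i=-1}s_i,\qquad\text{so}\qquad
(-1)^{((v+c)/2)^2}\rho_1\cdots\rho_b=(-1)^{((z+w)/2)^2}.\]
Thus the $2^b$ classes $v$ belonging to a given $z$ contribute equally. Each $v$
arises from $|\ct|$ choices of $L_1$, and each reducible is counted twice, once
for each ordering of $L_1,L_2$. Summing over $z\in\Min(w)$ gives the result.
\end{proof}

\section{Ends, and conclusion of the proof}\label{ends}

The next proposition is a form of the usual boundary formula for a family of
broken metrics; compare \cite[Section~3.9]{KM2}.

\begin{prop}\label{stokes}
Each $\hcm_0(\xi)$ is finite, so $\nu(\xi)=\#\hcm_0(\xi)$ defines a linear map
$\nu:C\to\Q$. The ends of $\hcm_1(\xi)$, counted with signs and weights, add up
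to $\pm\nu(d\xi)$.
\end{prop}

\begin{proof}
By the compactness theorem \cite{D2}, any sequence in $\hcm_0(\xi)$ or
$\hcm_1(\xi)$ has a subsequence converging to a broken ideal instanton. Some
parameters $t_i$ may tend to $\pm\infty$. The limit consists of a main piece over
some $W_{\eps'}$, instantons over those $Z_i^\pm$ that have split off,
trajectories over the ends and necks, and bubbles.

The main piece is irreducible. Otherwise it would be defined over $W$ and have
formal dimension at least $\Delta$, by Subsection~\ref{reducibles}. The sequence
lies in a moduli space of dimension at most $\Delta$, and every bubble or
non-constant trajectory lowers the dimension. So there would be none of these,
and the sequence would converge to a reducible and enter $\cO$.

We may therefore count dimensions. Each divergent parameter and each non-constant
trajectory costs at least $1$. A break at the trivial connection over $Y$ costs a
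further $3$. A bubble costs at least $8$, and it releases constraints of total
codimension at most $4$, since it lies in at most one region for $\mu(x)$ or two
for $\mu(R)$. Hence $\hcm_0(\xi)$ is finite, and along an end of $\hcm_1(\xi)$
exactly one of the following happens.
\begin{itemize}
\item[(a)] A trajectory of index one breaks off at one end, changing the limit
$\xi_i$ to an irreducible $\xi_i'$. This includes the case $i=0$,
$\xi_0=\iota_0$.
\item[(b)] One parameter $t_i$ tends to $\pm\infty$, and an instanton over
$Z_i^\pm$ with some limit $\xi_i'$ splits off. It takes with it precisely the
constraints belonging to $P_i$, and subject to these it is isolated.
\end{itemize}
In both cases the main piece is a point of $\hcm_0(\xi')$, where $\xi'$ is $\xi$
with $\xi_i$ replaced by $\xi_i'$. The objects that split off are those counted
by the coefficient of $\xi_i'$ in $d\xi_i$. Conversely, gluing along the
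irreducible non-degenerate connection $\xi_i'$ shows that each such pair gives
exactly one end \cite[Chapter~4]{D2}.

It remains to check the sign. Let $\ell$ be the odd line spanned by the gluing
length. Along the end, $\Lambda(\xi)\cong\Lambda(\xi')\otimes\ell$. The object
that splits off gives an isomorphism
$\lambda(\xi_i')\cong\ell\otimes\lambda(\xi_i)$, whose sign is the sign with
which that object is counted in $d\xi_i$. (In case (b) the length is $\pm t_i$,
which accounts for the minus sign in $d\iota_i$.) To compare \eqref{orient} for
$\xi'$ and for $\xi$ we move $\ell$ past
$\lambda(\xi_0),\dots,\lambda(\xi_{i-1})$. This produces the factor
$(-1)^{|\xi_0|+\dots+|\xi_{i-1}|}$ in the definition of $d\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The ends and boundary points of $\hcm_1(\xi)$ together add up to zero. Since
$\eta(\cl,w,a,m)\ne0$, Propositions \ref{count} and~\ref{stokes} give
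\[\nu(d\iota)\ne0,\qquad\nu(d\xi)=0\quad\text{for every basis element }
\xi\ne\iota.\]
On the other hand, $\delta'$ is a coboundary in $\CF^*(\overline Y)$ by (H2), and
$\phi_i^\pm$ is a coboundary in $\CF^*(\partial Z_i^\pm)$ by Lemma~\ref{vanish}.
So each $C_i$ contains a cocycle $\iota_i+\chi_i$ in which $\chi_i$ does not
involve $\iota_i$. Then
\[\zeta=(\iota_0+\chi_0)\otimes\dots\otimes(\iota_b+\chi_b)\]
is a cocycle in $C$ in which $\iota$ has coefficient $1$, and
\[0=\nu(d\zeta)=\nu(d\iota)\ne0.\]
This contradicts the assumption made in Section~\ref{plan}. By
Proposition~\ref{reduce}, the theorem follows.
\end{proof}

\end{document}
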